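\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\VaR}{\mathrm{VaR}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Optimal Bound for Extreme Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Wang showed that identically distributed random variables with a finite mean can be coupled so that one random variable dominates all centered partial sums. We determine how small such a bound can be. For an integrable distribution on $\R^d$ with an absolutely continuous component, we find the exact minimum, over all dependence structures, of the probability that the centered sums ever exceed a given large level. For an arbitrary integrable distribution, the same formula holds at every level up to a bounded shift. On the line, the Wang--Wang bound can eventually be halved, up to an additive constant, and this is optimal for risks bounded from below. In general no single sequence is optimal at all levels. We also show that a strongly extremely negatively dependent sequence need not exist, even under a finite third moment.

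\textbf{Key-words}: extreme negative dependence; residual distribution; maximal deviation; dependence uncertainty; risk aggregation.
\end{abstract}

\section{Introduction}

Fix a distribution $F$ on $\R^d$ with finite mean $\mu$. Call $(X_i,\ i\in\N)$ an \emph{$F$-sequence} if every $X_i$ has distribution $F$, whatever the dependence. With $|\cdot|$ the Euclidean norm, put
$$S_n=X_1+\cdots+X_n,\qquad M=\sup_{n\in\N}|S_n-n\mu|.$$
For $d=1$, Wang and Wang \cite[Theorem 2.1]{WW} constructed an $F$-sequence with $M\le Z$. Here $Z$ is finite, and its law $\tilde F$, the \emph{residual distribution}, is computed from $F$. They call a sequence \emph{extremely negatively dependent} (END) if $(S_n-n\mu)/k_n\to0$ a.s.\ whenever $k_n\to\infty$. This is equivalent to $M<\infty$ a.s., as one sees by letting $k_n$ grow slowly. Their theorem leads to three questions.
\begin{itemize}
\item[\textbf{(A)}] For a given $t$, how small can $\p(M>t)$ be?
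\item[\textbf{(B)}] Can one sequence be optimal for all $t$ at once?
\item[\textbf{(C)}] If $\sup_n\var(S_n)$ can be made finite, is its minimum attained by an END sequence? Such a sequence is called \emph{strongly} END (SEND) in \cite{WW}.
\end{itemize}

Two things prevent $\p(M>t)$ from being small. On $\{M\le t\}$, the first centered step has length at most $t$. On the same event, all centered steps have length at most $2t$, and their long-run average is zero. Our main result, Theorem \ref{main}, says that at high levels these are the only obstructions, in every dimension. It answers \textbf{(A)} under the same moment assumption as \cite{WW}. For example, for the Pareto distribution with index $2$ the minimum is exactly $1/(1+t)$ for large $t$, whereas $\p(Z>t)\sim2/t$. For the standard exponential distribution it is exactly $e^{-1-t}$, whereas $\p(Z>t)\sim te^{-t}$.

The answers to \textbf{(B)} and \textbf{(C)} are negative in general. There is, however, a single sequence with $\limsup_n|S_n-n\mu|\le Z/2+C$ in stochastic order, and for risks bounded from below only the constant $C$ can be improved.

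Results close to that of \cite{WW} appear in ergodic theory, where one writes a centered function as $g\circ T-g$. Kwapie\'n \cite{K} treated bounded functions; see \cite{BBS} for a complete proof and \cite{BBBS} for bounded vector-valued functions. Adams and Rosenblatt \cite{AR} showed that a function in $L^p$ admits $g\in L^{p-1}$, and that this exponent cannot be raised in general. Like \cite{WW}, they balance large positive values against the most negative ones, layer by layer. Embrechts, Wang and Wang \cite{EWW} treated bounded, non-identical marginals on the line. The opposite problem, making maxima of partial sums as large as possible, is studied in \cite{MN,M26}. These works do not determine the minimum in \textbf{(A)}, and we know of no earlier formula for it. Our construction does not proceed by layers. Each large step is started from minus half of itself, and ordinary small steps then carry the path to the starting point of the next one.

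Section 2 contains the main theorem, examples, and the answers to \textbf{(B)} and \textbf{(C)}. Section 3 gives applications to risk aggregation, and Section 4 concludes. The underlying probability space is atomless.

\section{Optimal END Sequences}

We write $B(a,r)$ for the closed ball and $B_r=B(0,r)$. For a finite measure $\nu$, we write $\|\nu\|$ for its mass, $\nu|_A$ for its restriction to $A$, and $\m(\nu)=\int x\,\nu(\mathrm dx)$. The letter $X$ denotes a variable with distribution $F$.

\subsection{Main results}

\begin{definition}
For $s,t\ge0$, let $r(t)=\p(|X-\mu|>t)$ and
$$q(s)=\min\bigl\{1-\|\nu\|:\ 0\le\nu\le F|_{B(\mu,s)},\ \m(\nu)=\mu\|\nu\|\bigr\}.$$
The \emph{optimal tail} of $F$ is
$$\pi(t)=\max\{r(t),\,q(2t)\}.$$
\end{definition}

Thus $q(s)$ is the least mass that must be removed from $F$ to leave a measure on $B(\mu,s)$ with the same barycenter. The minimum exists by weak compactness. We call $F$ \emph{non-lattice} if the differences of points of its support generate a dense subgroup of $\R^d$.

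\begin{theorem}\label{main}
Let $F$ be a distribution on $\R^d$ with finite mean.
\begin{enumerate}[(a)]
\item Every $F$-sequence satisfies $\p(M>t)\ge\pi(t)$ for all $t\ge0$.
\item If $F$ has a non-zero absolutely continuous component, then for every sufficiently large $t$ there is an END $F$-sequence with
$$\p(M>t)=\pi(t).$$
\item If $F$ is non-lattice and $\epsilon>0$, then for every sufficiently large $t$ there is an END $F$-sequence with $\p(M>t+\epsilon)\le\pi(t)$.
\item For any $F$ there is a constant $C$ such that, for every $t\ge0$, there is an END $F$-sequence with $\p(M>t+C)\le\pi(t)$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first is due to \cite{EWW} for $d=1$. Its proof is a randomized form of the floating-variable method of B\'ar\'any and Grinberg \cite{BG}.

\begin{lemma}\label{bounded}
Let $F_1,F_2,\ldots$ be distributions on $\R^d$ whose supports have finite diameters $D_1,D_2,\ldots$. There exist $X_i\sim F_i$ such that $|S_n-\E[S_n]|\le d\max_{i\le n}D_i$ for all $n$.
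\end{lemma}

\begin{proof}
First take finitely many, finitely supported distributions $F_1,\ldots,F_N$. We construct random distributions $H^n_1,\ldots,H^n_n$ for $n=1,\ldots,N$. At stage $n$, put $H^{n-1}_n=F_n$. Consider the polytope of all tuples of distributions $(H_1,\ldots,H_n)$ such that $H_i$ is carried by the support of $H_i^{n-1}$ and
$$\sum_{i\le n}\m(H_i)=\sum_{i\le n}\m(F_i).$$
It contains $(H^{n-1}_i)_{i\le n}$. Let $(H^n_i)_{i\le n}$ be a random vertex with this tuple as its conditional mean. The polytope is defined by non-negativity and $n+d$ equations. Hence a vertex has at most $n+d$ non-zero coordinates, and at most $d$ of the $H^n_i$ are not point masses.

Finally, draw $X_i$ from $H_i^N$. By the martingale property, $X_i\sim F_i$. Moreover $S_n-\E[S_n]=\sum_{i\le n}(X_i-\m(H^n_i))$. This sum has at most $d$ non-zero terms, and the $i$-th has norm at most $D_i$.

In general, approximate each $F_i$ by finitely supported distributions on its support, let $N\to\infty$, and take a weak limit in the product topology.
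\end{proof}

Suppose that a finite measure $\rho$ has $\m(\rho)=0$ and is not carried by a proper subspace. Then every half-space $\{x\cdot\theta<0\}$ has positive mass. By compactness of the unit sphere, there are $0<c\le R$ such that
\begin{equation}\label{cap}
\rho(C_\theta)\ge2c\quad\text{for all unit vectors }\theta,\qquad C_\theta:=\{x\in B_R:x\cdot\theta\le-c\}.
\end{equation}

\begin{lemma}\label{mixture}
Every $F$ with mean $0$ is a countable mixture of compactly supported distributions with mean $0$. Consequently $\pi(t)\to0$, and an END $F$-sequence exists.
\end{lemma}

\begin{proof}
Let $\rho\le F$ satisfy $\m(\rho)=0$, and work in the linear span of its support. By \eqref{cap}, the convex set $\{\m(\sigma):0\le\sigma\le\frac14\rho|_{B_R}\}$ is a neighborhood of $0$. For large $s$ we can therefore find such a $\sigma$ with $\m(\sigma)=\m(\rho|_{B_s})$. The measure $\rho|_{B_s}-\sigma$ is centered and compactly supported, and has mass at least $\|\rho\|/2$ when $s$ is large. Starting from $\rho=F$, remove such pieces repeatedly. This gives the mixture, and $q(s)\to0$. Applying Lemma \ref{bounded} to each component gives an END sequence.
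\end{proof}

For the rest of the proof we assume $\mu=0$. We may also assume that the support of $F$ spans $\R^d$, by passing to its span; the case $F=\delta_0$ is trivial. Fix $c,R$ as in \eqref{cap} for $\rho=F$, and put $\Lambda=R+R^2/c$. If $e=|e|\theta$ and $y\in C_\theta$, then
\begin{equation}\label{home}
|e+y|\le\max\{|e|-c/2,\ \Lambda\}.
\end{equation}
Indeed, if $|e|\ge R^2/c$ then $|e+y|^2\le|e|^2-2c|e|+R^2\le(|e|-c/2)^2$. Otherwise the triangle inequality applies.

\begin{lemma}\label{land}
Let $\epsilon=0$ in case (b) of Theorem \ref{main}, let $\epsilon>0$ be arbitrary in case (c), and let $\epsilon=\Lambda$ in case (d). There are an integer $k\ge0$, a point $z$, and constants $K\ge1/c$ and $R'\ge R$ with the following property. For each $w\in B(z,\Lambda)$ there are random vectors $Y_1,\ldots,Y_k$, with joint law measurable in $w$, such that each $Y_i$ has law at most $KF|_{B_{R'}}$ and
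$$|Y_1+\cdots+Y_k-w|\le\epsilon.$$
\end{lemma}

\begin{proof}
In case (d), take $k=0$ and $z=0$.

In case (b), $F$ dominates a positive multiple of Lebesgue measure on a bounded set $A$ of positive volume. The volume of $A\cap(y-A)$ is continuous in $y$ and not identically zero. Hence it is bounded away from zero on some ball $B(z_0,\delta)$. For $y$ in this ball, let $Y$ be uniform on $A\cap(y-A)$. Then $y-Y$ has the same law, which is at most a fixed multiple of $F|_A$. Take an integer $j\ge\Lambda/\delta$, put $z=jz_0$ and $k=2j$, and use $j$ pairs $(Y,y-Y)$ with $y=w/j$.

In case (c), choose finitely many elements $h_j$ of the dense subgroup such that every point of $B_\Lambda$ is within $\epsilon/2$ of one of them. Write $h_j=u_j-v_j$, where $u_j$ and $v_j$ are both sums of $k_j\ge1$ points of the support. Put $z=\sum_jv_j$ and $k=\sum_jk_j$. Each $z+h_j$ is a sum of $k$ points of the support. Choose $j$ with $|z+h_j-w|\le\epsilon/2$, and draw the $Y_i$ from $F$ conditioned on the balls of radius $\epsilon/(2k)$ around these $k$ points. Only finitely many balls occur, so $K$ and $R'$ exist.
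\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Clearly $\p(M>t)\ge\p(|X_1|>t)=r(t)$. Let $L=\limsup_n|S_n|$ and $E=\{L\le t\}$. Let $\nu$ be a weak limit point of the measures
$$\frac1n\sum_{i=1}^n\p(\{X_i\in\cdot\,\}\cap E).$$
Then $\nu\le F$ and $\|\nu\|=\p(E)$. On $E$ we have $\limsup_i|X_i|\le2t$ and $S_n/n\to0$. Hence $\nu$ is carried by $B_{2t}$, and $\m(\nu)=0$ by uniform integrability. Therefore
\begin{equation}\label{lower}
\p(M>t)\ge\p(L>t)\ge q(2t).
\end{equation}

(b)--(d) Let $\epsilon,k,z,K,R'$ be as in Lemma \ref{land}. For all large $t$ we construct an END $F$-sequence with $\p(M>t+\epsilon)\le\pi(t)$. Together with (a), this proves (b) and (c). It also proves (d): if the construction works for $t\ge t_0$, take $C=t_0+\Lambda$ and use the sequence for $t_0$ when $t<t_0$.

Write $\pi=\pi(t)$, $\tau=t/(8d)$ and $\beta=\p(|X|>\tau)$. If $\beta=0$, Lemma \ref{bounded} gives $M\le t$, so assume $\beta>0$. By scaling down $F|_{B_t}$ and a minimizer for $q(2t)$, we obtain measures $\nu',\nu''$ of mass $1-\pi$ with
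$$\nu'\le F|_{B_t},\quad|\m(\nu')|\le\E[|X|;|X|>t],\qquad\nu''\le F|_{B_{2t}},\quad\m(\nu'')=0.$$

\emph{Step 1: small steps.} Let $\Gamma$ be the set on which both $\mathrm d\nu'/\mathrm dF$ and $\mathrm d\nu''/\mathrm dF$ are at least $1/2$. Then $F(\Gamma^c)\le4\pi$. Put $\kappa=F|_{\Gamma\cap B_{R'}}$, so that $\kappa/2\le\nu'$ and $\kappa/2\le\nu''$. Call a random step \emph{small} if its law is at most $2K\kappa$. For large $t$, two kinds of small steps are available.

First, $\kappa(C_\theta)\ge c$ for all $\theta$. A \emph{homing step} from $g$ towards $a$ is drawn from $\kappa$ conditioned on $C_\theta$, where $g-a=|g-a|\theta$. It is small, and by \eqref{home} it changes the distance to $a$ from $e$ to at most $\max\{e-c/2,\Lambda\}$. Using $C_{-\theta}$, we can also home by \emph{subtracting} small steps.

Second, in Lemma \ref{land} all the $Y_i$ lie in $\Gamma$ with probability at least $1-4kK\pi\ge1/2$. After conditioning on this event, they are small. We call them \emph{landing steps}.

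\emph{Step 2: routes.} Put
$$n_1=\lceil2(t+\epsilon)/c\rceil,\qquad n_2=\lceil2(|z|+2\Lambda)/c\rceil,\qquad\ell=2n_1+n_2+k+1.$$
We claim that for any $g\in B_{t+\epsilon}$ and $g'\in B_t$ there is a path of exactly $\ell-1$ small steps that starts at $g$, stays in $B_{t+\epsilon}$, and ends within $\epsilon$ of $g'$.

Start at $g'$ and home towards $0$ by subtracting $n_1$ steps, arriving at some $h\in B_\Lambda$. Read backwards, this is a path in $B_t$ from $h$ to $g'$. Now start at $g$. Take $n_1$ homing steps towards $0$, which end in $B_\Lambda$. Then take $n_2$ homing steps towards $h-z$, which end at a point $g''$ with $h-g''\in B(z,\Lambda)$. Next, $k$ landing steps lead to within $\epsilon$ of $h$. Finally, repeat the steps of the path from $h$ to $g'$. The second and third parts stay in the ball of radius $2|z|+3\Lambda+kR'$, which lies in $B_t$ for large $t$. This proves the claim.

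\emph{Step 3: a path that carries the large steps.} Let $\nu_i=\nu'$ for $i\le\ell$ and $\nu_i=\nu''$ for $i>\ell$. Define distributions $\lambda',\lambda''$ by
$$\beta\lambda'=\nu'|_{B_\tau^c}+b'\kappa,\qquad\beta\lambda''=\nu''|_{B_\tau^c}+b''\kappa,$$
where $b',b''$ are chosen to make both masses equal to $\beta$. Then $0\le b',b''\le\beta/c\le K\beta$. Take independent variables $J$, uniform on $\{1,\ldots,\ell\}$, $\xi_0\sim\lambda'$, and $\xi_1,\xi_2,\ldots\sim\lambda''$. The \emph{carrier} starts at $0$ and takes the step $\xi_j$ at time $J+j\ell$. Its other steps are small, and are chosen as follows.

Before time $J$, it homes towards $a=-\Lambda\theta$, where $\xi_0=|\xi_0|\theta$. It thus stays in $B(a,\Lambda)\subset B_{2\Lambda}$. After the step $\xi_0$, its norm is at most
$$|a+\xi_0|+\Lambda=\bigl||\xi_0|-\Lambda\bigr|+\Lambda\le\max\{|\xi_0|,2\Lambda\}\le t.$$
Between $\xi_{j-1}$ and $\xi_j$, it follows a route from Step 2 to $g'=-\xi_j/2\in B_t$. The step $\xi_j$ then takes it to within $\epsilon$ of $\xi_j/2\in B_t$. So the carrier never leaves $B_{t+\epsilon}$.

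Let $\chi_i$ be the law of its $i$-th step. Exactly one of the $\ell$ values of $J$ makes this step one of the $\xi_j$. Hence
$$\ell\beta\chi_i=\nu_i|_{B_\tau^c}+\sigma_i,\qquad0\le\sigma_i\le2K\ell\beta\,\kappa.$$
Since $\ell=O(t)$ and $F$ has a finite mean, $\ell\beta\to0$ as $t\to\infty$. For large $t$ we therefore have $\sigma_i\le\kappa/2\le\nu_i|_{B_\tau}$.

\emph{Step 4: the remaining mass.} The measures $\rho_i=\nu_i-\ell\beta\chi_i$ are non-negative and carried by $B_\tau$. For large $t$ their common mass satisfies $1-\pi-\ell\beta\ge1/2$. As $\m(\nu'')=0$ and the carrier stays in $B_{t+\epsilon}$,
$$\sup_n\Bigl|\sum_{i\le n}\m(\rho_i)\Bigr|\le\ell\,\E[|X|;|X|>t]+\ell\beta(t+\epsilon)=o(t).$$
By Lemma \ref{bounded}, there is a sequence with marginals $\rho_i/\|\rho_i\|$ whose partial sums have norm at most $2d\tau+o(t)\le t$.

If $\pi>0$, the distributions $(F-\nu_i)/\pi$ are identical and centered for $i>\ell$. By Lemma \ref{mixture}, they are the marginals of a sequence with a.s.\ bounded partial sums.

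Choose the carrier with probability $\ell\beta$, the second sequence with probability $1-\pi-\ell\beta$, and the third with probability $\pi$. The $i$-th step then has law $\ell\beta\chi_i+\rho_i+(F-\nu_i)=F$. All three sequences have a.s.\ bounded partial sums, and only the third can leave $B_{t+\epsilon}$.
\end{proof}

For $d=1$, the function $q$ can be read off from the construction in the proof of \cite[Theorem 2.1]{WW}, which we recall. It provides comonotonic variables $W_+,W_-\ge0$ with $Z=W_++W_-\sim\tilde F$, and an $F$-sequence of the form
\begin{equation}\label{rotation}
X_n-\mu=G_n-G_{n-1}\in\{-W_-,W_+\}.
\end{equation}
Given $(W_+,W_-)$, each $G_n$ is uniform on $[-Z/2,Z/2]$. Put $W=\max\{W_+,W_-\}$.

\begin{lemma}\label{line}
If $d=1$, then $q(s)=\p(W>s)$.
\end{lemma}

\begin{proof}
Let $\mu=0$. The measure $\nu=\p(X_1\in\cdot\,,W\le s)$ is admissible in the definition of $q(s)$. By comonotonicity, it consists of the mass of $F$ at $0$ and, on each side, of the mass nearest to $0$. It also exhausts $F$ on $(0,s]$ or on $[-s,0)$. Any admissible $\nu_1$ thus has $\int x_+\,\mathrm d\nu_1=\int x_-\,\mathrm d\nu_1\le\int x_+\,\mathrm d\nu$. Hence it has no more mass than $\nu$ on either side.
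\end{proof}

In particular, if $F$ is unbounded and has finite left endpoint $\mu-a$, then
\begin{equation}\label{asym}
q(s)\sim\frac1a\,\E[X-\mu;\,X-\mu>s],\qquad s\to\infty.
\end{equation}
Indeed, apart from the tail itself, which is of smaller order, the mass removed lies near $\mu-a$ and balances that tail.

\subsection{Examples}

\begin{example}
Let $F(x)=1-x^{-2}$ for $x\ge1$, so that $\mu=2$. By \cite[Example 2.3]{WW}, $W_\pm=2U/(1\mp U)$ with $U$ uniform on $[0,1]$. Thus $q(s)=2/(s+2)$, while $r(t)=(t+2)^{-2}$ for $t\ge1$. For all large $t$,
$$\min\p(M>t)=\frac1{1+t}.$$
The bound of \cite{WW} is $\p(Z>t)\sim2/t$.
\end{example}

\begin{example}
Let $F$ be standard exponential. By \eqref{asym}, $q(s)\sim se^{-1-s}$. For all large $t$,
$$\min\p(M>t)=r(t)=e^{-1-t}.$$
So the whole infinite path need not be more likely to exceed $t$ than its first step. Here $\p(Z>t)\sim q(t-1)\sim te^{-t}$.
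\end{example}

\begin{example}\label{needed}
Part (c) fails for lattice distributions. Let $F$ be a centered distribution on $\{-1,0,1,\ldots\}$ with mass proportional to $j^{-3}$ at $j\ge1$. For a large integer $j$ and $t=j+1/2$, every $F$-sequence has
$$\p(M>t+1/4)=\p(M>j)\ge q(2j)>q(2j+1)=\pi(t).$$

Part (b) can fail for small $t$. Let $p$ be irrational and $\max\{p,1-p\}<t<1$. By the remark following \cite[Example 2.1]{WW}, no Bernoulli$(p)$ sequence has $M\le t$ a.s. By weak compactness, the same holds after convolution with a sufficiently narrow centered uniform distribution, although $\pi(t)=0$ for the latter.
\end{example}

\subsection{One sequence for all levels}

From now on $d=1$. The sequence in Theorem \ref{main} depends on $t$, and the next result shows that this cannot be avoided. For risks bounded from below, using one sequence for all levels can cost a factor $2$, and no more.

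\begin{proposition}\label{price}
\begin{enumerate}[(a)]
\item We have $\p(Z>3t)\le\pi(t)$ for all $t\ge0$. If $F$ is carried by $[\mu-a,\infty)$, then $\p(Z>2t+a)\le\pi(t)$.
\item For every $\gamma\in(0,2)$ there is a Pareto distribution $F$ such that no $F$-sequence satisfies $\p(M>\gamma t)\le\pi(t)$ for all large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $Z>3t$, then $W>2t$ or $\min\{W_+,W_-\}>t$. These events are nested by comonotonicity. The first has probability $q(2t)$, and the second at most $r(t)$. The other claim follows from $Z\le W+a$.

(b) Let $F(x)=1-x^{-\alpha}$ for $x\ge1$, with $\alpha>2$, and let $a=\mu-1=1/(\alpha-1)$. By \eqref{asym}, $\pi(t)\sim\alpha(2t)^{1-\alpha}$. Since $X_i-1\ge0$,
$$\sum_{i=1}^n(X_i-1-n)_+\le(S_n-2n)_+\le\bigl(M-(1-a)n\bigr)_+.$$
Suppose $\p(M>\gamma t)\le\pi(t)$ for large $t$. Take expectations, multiply by $n^{\alpha-2}$, and let $n\to\infty$. This gives
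$$\frac1{\alpha-1}\le\frac\alpha{\alpha-2}\Bigl(\frac\gamma2\Bigr)^{\alpha-1}(1-a)^{2-\alpha}\le\frac{e\alpha}{\alpha-2}\Bigl(\frac\gamma2\Bigr)^{\alpha-1},$$
which is false for large $\alpha$.
\end{proof}

This loss arises in the initial stretch of the sequence. It disappears for $L=\limsup_n|S_n-n\mu|$.

\begin{theorem}\label{half}
For every $F$ on $\R$ with finite mean, there are a constant $C$ and an END $F$-sequence such that
$$\p(L>t+C)\le\p(Z/2>t)\qquad\text{for all }t\ge0.$$
If $F$ is carried by $[\mu-a,\infty)$, then every $F$-sequence has $\p(L>t)\ge\p(Z/2>t+a/2)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The second statement follows from \eqref{lower}, Lemma \ref{line} and $Z\le W+a$.

For the first, let $\mu=0$. We may assume that $Z$ is unbounded. Choose $s$ with $\delta=\p(Z>s)\le\min\{c,1/4\}$. For the sequence \eqref{rotation}, let $\nu=\p(X_1\in\cdot\,,Z\le s)$. This measure is centered and compactly supported, and $\nu(C_\theta)\ge c$. Draw homing steps from $\nu$, so that their laws are at most $\nu/c$. By \eqref{home}, a path that homes towards a target moving at speed at most $c/2$ stays within $\Lambda$ of the target, if it starts on it.

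Condition \eqref{rotation} on $Z>s$, put $N=\lceil2Z/c\rceil$, and define two paths starting at $0$.
\begin{itemize}
\item The first takes the steps $G_n-G_{n-1}$ for $n\le N$. It then follows a target that moves linearly from $G_N-G_0$ to $0$ in $N$ steps and stays there.
\item The second follows a target that moves linearly from $0$ to $G_N$ during the first $N$ steps. It takes the steps $G_n-G_{n-1}$ for $n>N$.
\end{itemize}
Give each path probability $\delta$. At each time $n$, exactly one of them takes a homing step. Together they therefore contribute $F-\nu+\sigma_n$ to the $n$-th marginal, where $0\le\sigma_n\le(\delta/c)\nu\le\nu$.

Both positions are integrable, and each is within $\Lambda$ of a variable whose conditional mean given $(W_+,W_-)$ is zero. Hence the remaining measures $\rho_n=\nu-\sigma_n$, of mass $1-2\delta$, satisfy $|\sum_{i\le n}\m(\rho_i)|\le2\delta\Lambda$. By Lemma \ref{bounded}, they can be coupled so that the partial sums are bounded by a constant $C\ge\Lambda$. Finally, $L\le\Lambda$ on the first path and $L\le Z/2+\Lambda$ on the second.
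\end{proof}

\subsection{Extreme negative dependence and minimal variance}

A finite third moment allows $\sup_n\var(S_n)<\infty$, by \cite[Section 2.1]{WW}, where the problem of finding a SEND sequence in general is left open. The concluding section of the 2014 preprint says that a third moment suffices for SEND. The following result shows that it does not; the theorems of \cite{WW} are unaffected.

\begin{theorem}\label{send}
There is a distribution on $[-1,\infty)$, with mean $0$ and finite third moment, that admits no SEND sequence.
\end{theorem}

The proof is by Baire category. Throughout this subsection, all marginal distributions are centered and carried by $[-1,\infty)$. Call $F$ \emph{simple} if it is supported on finitely many rational points. Call a sequence \emph{bounded} if $M$ is bounded by a constant. Let $\D$ be the set of simple $F$ that have a bounded $F$-sequence with $\sup_n\E[S_n^2]<1$. It contains $\delta_0$.

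A \emph{circulation} is a finite measure on $\R^2$ with equal marginals. A circulation \emph{for $F$} is the law of a pair $(G,G')$ with equal marginals and $G'-G\sim F$. Its \emph{cost} is $\E[G^2]$, and $v(F)$ denotes the infimum of the cost. We use two facts.

First, average the laws of $(S_{n-1},S_n)$ over $n$, do the same on the event $\{M\le t\}$, and pass to weak limits. This shows:
\begin{itemize}
\item[$(*)$] An $F$-sequence with $\sup_n\E[S_n^2]\le V$ yields a circulation for $F$ of cost at most $V$, which dominates a circulation on $[-t,t]^2$ of mass $\p(M\le t)$.
\end{itemize}

Second, let $\psi(g)=\mathrm{sgn}(g)(|g|-s)_+$. As $X=G'-G\ge-1$,
$$\psi(G')-\psi(G)\ge(X-2s)_+-\mathbf 1_{\{G>s\}}-\mathbf 1_{\{G'<-s\}}.$$
If the cost is finite, taking expectations gives $\p(|G|>s)\ge\E[(X-2s)_+]$. Therefore
\begin{equation}\label{flux}
\E[(G^2-T^2)_+]\ge\Phi_T(F):=\int_T^\infty2s\,\E[(X-2s)_+]\,\mathrm ds,\qquad T\ge0.
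\end{equation}
Note that $\Phi_0(F)=\E[X_+^3]/12$, so that finite cost forces a finite third moment. This is the obstruction behind the loss of one moment in \cite{K,AR}.

\begin{lemma}\label{cycles}
Let $F$ be simple.
\begin{enumerate}[(a)]
\item Any circulation for $F$ of cost $v(F)$ is carried by $\mathbb Q^2$.
\item There are circulations for $F$, supported on finitely many rational points and with $\E[G]=0$, whose cost is arbitrarily close to $v(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the atoms of $F$ lie in $h\Z$. A \emph{cycle} is the uniform distribution on the edges $(g_{i-1},g_i)$ of a finite closed path whose steps are atoms of $F$. Up to translation there are countably many shapes of cycles.

Every circulation for $F$ is a mixture of cycles. This is the classical cycle decomposition \cite{Kal}, applied modulo $h$. In detail, for each shape in turn remove a mixture of its translates of maximal mass. If a non-zero circulation remained, conditioning on $G$ modulo $h$ would give non-zero circulations on countable sets. By recurrence, each of these charges all edges of some cycle. By countability, one shape would occur for a set of residues of positive measure, contrary to maximality.

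Translating a cycle so that its barycenter is $0$ strictly lowers its cost, unless it is already centered. A centered cycle has rational vertices. This proves (a).

For (b), center all cycles in a nearly optimal circulation, and keep finitely many of them with total mass close to $1$. The steps of the others form a centered measure of small mass on the atoms of $F$. This is a finite mixture of centered distributions on at most two points. Realize each of them by a centered cycle (a rational rotation), whose diameter is at most that of the support of $F$.
\end{proof}

We shall \emph{insert} steps with laws $H_1,\ldots,H_j$ after every $\ell$ steps of an $F$-sequence. The pattern, which has period $\ell+j$, is started at an independent, uniformly distributed place. The result has the common marginal $(\ell F+H_1+\cdots+H_j)/(\ell+j)$, however the steps are coupled given the starting place.

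\begin{lemma}\label{steer}
Let $F$ be simple, with a bounded sequence satisfying $\sup_n\E[S_n^2]\le V$, and let $\epsilon>0$. There is a simple $F'=(1-\delta)F+\delta H$, with $\delta\le\epsilon$ and $H$ on $[-1,1]$, that has a bounded sequence satisfying
$$\sup_n\E[S_n^2]\le V+\epsilon,\qquad\limsup_n\E[S_n^2]\le v(F)+\epsilon.$$
\end{lemma}

\begin{proof}
Let $T_n$ be the partial sums of the given sequence. Let $(G_n)$ be an independent stationary Markov chain, built from a circulation in Lemma \ref{cycles}(b) of cost at most $v(F)+\epsilon/2$. Choose $b$ with $|T_n|+|G_j|\le b$ for all $n,j$. Take integers $\ell\ge1/\epsilon$, $u\ge b$ and $K$, and put $N_k=4^ku\ell$.

Pick $k$ uniformly from $\{1,\ldots,K\}$. Take the first $N_k$ steps of $(T_n)$ and then switch to the steps of $(G_n)$. After the switch the position is $G_n+D_k$, where $D_k=T_{N_k}-G_0$ is centered and $|D_k|\le b$. After every $\ell$ steps, insert a step distributed as $-D_k/u$. Let the first $u$ inserted steps after the switch be equal to $-D_k/u$. Couple the other inserted steps by Lemma \ref{bounded}, so that their partial sums are at most $2b/u$ in absolute value.

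Before time $N_k$ the position is within $2b/u$ of some $T_j$, and from time $4N_k$ on it is within $2b/u$ of some $G_j$. In both cases $j$ depends only on the time, on $k$ and on the starting place. In between, the position is at most $4b$ in absolute value. The intervals $[N_k,4N_k)$ are disjoint, and $v(F)\le V$ by $(*)$. Both bounds follow when $u$ and $K$ are large.
\end{proof}

The next lemma uses up the unused variance $1-v(F)$ with very rare, very large steps.

\begin{lemma}\label{burn}
For $F\in\D$ there are $F_j\in\D$, converging weakly to $F$, such that $\liminf_j\Phi_T(F_j)\ge1-v(F)$ for every $T$.
\end{lemma}

\begin{proof}
Let $V<1$ bound the second moments of a bounded $F$-sequence, and write $v=v(F)\le V$. Take $0<\epsilon<(1-V)/6$ and put $A=1-v-6\epsilon>0$. Lemma \ref{steer} gives $F'$ and a sequence whose second moments are at most $V+\epsilon$ at all times, and at most $v+2\epsilon$ after some time $N_0$.

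For an integer $x$, consider the centered distribution on $\{-1,x\}$. It has variance $x$, a sequence with $M\le x+1$, and a cycle of cost $x(x+2)/12$. For large $x$, Lemma \ref{steer} turns it into a simple $H_x$ with mass at least $(1-\epsilon)/(x+1)$ at $x$ and variance at most $x$. This $H_x$ has a bounded sequence with
$$\E[S_n^2]\le\min\{5x^2,\,n^2x\}\ \text{ for all }n,\qquad\E[S_n^2]\le(1+\epsilon)\frac{x^2}{12}\ \text{ for }n>N(x).$$

Take $K\ge60/\epsilon$ and weights $w_k=12A/(Kx_k^2)$. Choose $x_1<\cdots<x_K$ successively, so large that $w_kx_kN_{k-1}^2\le\epsilon/K$, where $N_k=\max\{N_{k-1},N(x_k)\}$. Mix the corresponding sequences to obtain one for
$$F''=\Bigl(1-\sum_kw_k\Bigr)F'+\sum_kw_kH_{x_k}.$$
Up to time $N_0$, its second moments are at most $V+2\epsilon<1$. At any later time $n$, at most one $k$ has $N_{k-1}<n\le N_k$. The second moment is then at most
$$v+2\epsilon+(1+\epsilon)A+60A/K+\epsilon\le1-\epsilon.$$
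So $F''\in\D$. Moreover,
$$\Phi_T(F'')\ge\sum_kw_k\frac{1-\epsilon}{x_k+1}\int_T^{x_k/2}2s(x_k-2s)\,\mathrm ds,$$
and the right side tends to $(1-\epsilon)A$ as $x_1\to\infty$. Let $\epsilon\to0$, with $x_1\to\infty$ fast enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{send}]
The weak closure $\overline\D$ is compact, since second moments are bounded by $1$ on $\D$. By taking weak limits of sequences, every $F\in\overline\D$ is centered and has a sequence with $\sup_n\E[S_n^2]\le1$. For $t\in\N$, let $\mathcal U_t$ be the set of $F\in\overline\D$ for which every such sequence has $\p(M\le t)<1/2$. The event $\{M\le t\}$ is closed in the product topology, so the same limiting argument shows that $\mathcal U_t$ is open in $\overline\D$.

We claim that $\mathcal U_t$ is dense. Otherwise there is an open set $\mathcal O\subset\overline\D$, disjoint from $\mathcal U_t$, that contains some $F\in\D$. Let the atoms of $F$ lie in $h\Z$, with $1/h\in\N$, and fix an integer $b>2t+1$. After every $\ell$ steps, insert one step $b$ followed by $b$ steps $-1$. Then add $\ell^{-2}$ to all steps except the inserted step $b$, and subtract $(\ell+b)\ell^{-2}$ from that step. Call the resulting marginal $F^\ell$.

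The changes sum to zero over a period. They therefore add a term $\phi_{J+n}-\phi_J$ to a delayed partial sum of the original sequence, where $J$ is the starting place and $\phi$ is periodic. We can take $|\phi|\le b+o(1)$ on the inserted block and $\phi=o(1)$ elsewhere, so $\E[\phi_J^2]\to0$ as $\ell\to\infty$. Hence $F^\ell\in\D\cap\mathcal O$ for large $\ell$, and $F^\ell\to F$. Applying the same operation to a stationary chain, and starting it at $G_0+\phi_J$, gives
$$\limsup_\ell v(F^\ell)\le v(F).$$
All atoms of $F^\ell$ in $[-2t,2t]$ lie in $\ell^{-2}+h\Z$.

Fix a large $\ell$, and take $F_j\to F^\ell$ from Lemma \ref{burn}. For large $j$ we have $F_j\in\mathcal O$. By $(*)$, there is then a circulation $\gamma_j$ for $F_j$, of cost at most $1$, that dominates a circulation $\gamma_j'$ on $[-t,t]^2$ of mass at least $1/2$. By \eqref{flux},
$$\int\min\{g^2,T^2\}\,\gamma_j(\mathrm dg,\mathrm dg')\le1-\Phi_T(F_j).$$
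Let $j\to\infty$ along a subsequence, and then $T\to\infty$. We obtain circulations $\gamma^\ell\ge\gamma'^{\,\ell}$, where $\gamma^\ell$ is a circulation for $F^\ell$ of cost at most $v(F^\ell)$. The steps under $\gamma'^{\,\ell}$ are atoms of $F^\ell$ in $[-2t,2t]$. So its marginal, taken modulo $h$, is invariant under rotation by $\ell^{-2}$.

Now let $\ell\to\infty$ along a subsequence. We obtain a circulation $\gamma$ for $F$ of cost $v(F)$, dominating a circulation $\gamma'$ of mass at least $1/2$. The marginal of $\gamma'$ modulo $h$ is invariant under all rotations, so it has no atoms. This contradicts Lemma \ref{cycles}(a) and proves the claim.

By Baire's theorem, some $F$ belongs to every $\mathcal U_t$. Its third moment is finite by $(*)$ and \eqref{flux}. Any $F$-sequence that minimizes $\sup_n\var(S_n)$ has $\sup_n\E[S_n^2]\le1$. It therefore has $\p(M<\infty)\le1/2$, and is not END.
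\end{proof}

\section{Applications in Risk Aggregation}

\subsection{The best-case Value-at-Risk of the maximal deviation}

Let $X_i$ be the loss in period $i$, and let $\VaR_p$ denote the left $p$-quantile. Then $\VaR_p(M)$ is the smallest buffer that covers all cumulative deviations from the expected loss with probability $p$. We can determine its best-case value when only the marginal distribution is known.

\begin{corollary}
Let $F$ be a distribution on $\R$ with finite mean, and put
$$t_p=\max\Bigl\{\VaR_p(|X-\mu|),\ \tfrac12\VaR_p(W)\Bigr\},\qquad p\in(0,1).$$
There is a constant $C$, not depending on $p$, such that
$$t_p\le\inf\VaR_p(M)\le t_p+C,$$
where the infimum is over all $F$-sequences. If $F$ is unbounded and has a non-zero absolutely continuous component, then for $p$ near $1$ the infimum equals $t_p$ and is attained by an END sequence.
\end{corollary}

\begin{proof}
By Lemma \ref{line}, $t_p$ is the least $t$ with $\pi(t)\le1-p$. If $F$ is unbounded, then $t_p\to\infty$ as $p\to1$. Apply Theorem \ref{main}.
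\end{proof}

For losses bounded from below, the best case is thus $\max\{\VaR_p(X)-\mu,\frac12\VaR_p(Z)\}+O(1)$. The bound obtained from \cite{WW} is $\VaR_p(Z)$.

\subsection{Non-identical marginal distributions}

Extensions to higher dimensions and to non-identical marginals were proposed in \cite{WW}. Theorem \ref{main} covers the former. For the latter, the bounded case in \cite{EWW} extends by conditioning.

\begin{proposition}
Let $F_1,F_2,\ldots$ be distributions on $\R$ with finite means. There are $X_i\sim F_i$ and a variable $U$, uniform on $[0,1]$, such that
$$|S_n-\E[S_n]|\le\max_{i\le n}\tilde F_i^{-1}(U)\qquad\text{for all }n.$$
In particular, the centered sums can be made a.s.\ bounded if the residual distributions $\tilde F_i$ are tight.
\end{proposition}

\begin{proof}
Realize the variables $W_\pm$ of every $F_i$ as quantile functions of one $U$. Given $U$, this assigns to index $i$ a distribution on at most two points, with the mean of $F_i$ and with diameter $\tilde F_i^{-1}(U)$. Apply Lemma \ref{bounded} conditionally on $U$. The admissible joint laws form a compact set depending measurably on $U$, so a measurable choice exists.
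\end{proof}

\section{Conclusion}

The smallest probability that the centered sums ever exceed $t$ is governed by $\pi(t)=\max\{r(t),q(2t)\}$, in every dimension and under a finite mean alone. The formula is exact at high levels when $F$ has an absolutely continuous component, and is always correct up to a bounded shift. Two stronger forms of optimality fail in general: one sequence cannot be optimal at all levels, and an END sequence cannot always minimize the supremum of the variances.

Our constants depend on $F$ and have not been optimized. For bounded distributions on the line, Theorem \ref{main} does not improve on \cite{WW}; Example \ref{needed} shows that low levels depend on arithmetic properties of the support. For distributions that are unbounded on both sides, Proposition \ref{price} bounds the cost of using one sequence for all levels by a factor $3$. We do not know the best constant, which over all distributions lies between $2$ and $3$.

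\end{document}
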